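\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Prb}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumpt}{Assumption}

\title[Sharp moment conditions for systems with simultaneous jumps]{Sharp moment conditions for the McKean-Vlasov limit of systems with simultaneous jumps}
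\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mean-field systems of diffusions in which a particle is reset at a state-dependent rate $\lambda$ and, at the same instant, displaces the others by $O(1/N)$. Suppose that $|\nabla\log(1+\lambda)|$ grows at most like $|x|^k$. We show that a moment of order $k$ of the initial law gives well-posedness of the McKean-Vlasov equation and propagation of chaos for the trajectories, at the optimal rate $N^{-1/2}$ in the bounded Lipschitz distance. One more moment gives the same rate in $W_1$. No smallness of the interaction and no initial integrability of $\lambda$ are needed. The threshold is exact: for every $k>0$, both uniqueness and propagation of chaos can fail when the initial law has tails $O(s^{-k})$.
\end{abstract}

\maketitle

\section{Introduction}

In many models of neuronal networks, a neuron in state $x$ fires at rate $\lambda(x)$. It is then reset, and each of the other $N-1$ neurons receives a kick of order $1/N$. One expects \emph{propagation of chaos} \cite{Szn91}: for large $N$ the neurons behave like independent solutions of a \emph{McKean-Vlasov} equation, in which the kicks have become a drift proportional to $\E\lambda(X(t))$. The rates of interest are high powers or exponentials, so the Lipschitz theory of \cite{Gra92} does not apply. Local Lipschitz continuity alone is known not to give uniqueness for McKean-Vlasov equations in general \cite{Sch87}.

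Andreis, Dai Pra and Fischer \cite{ADF} set up a general framework for such simultaneous jumps and proved propagation of chaos in the $W_1$ distance on trajectories. Their theorem for superlinear rates \cite[Section~5]{ADF} builds on \cite{RoTo}. It assumes a linear drift, no diffusion and a compactly supported initial law. It also assumes that $\lambda$ is a bounded perturbation of an increasing function $b(|x|)$, with $b'\le\gamma b+c$ and $5\gamma\E|V|<1$, where $V/N$ is the kick. Compact support is also used in \cite{DGLP}, where it makes growth conditions unnecessary, and in the fluctuation theorem of \cite{Loc}.

The closest results we know for unbounded initial data are those of Fournier and L\"ocherbach \cite{FoLo}, in dimension one and without diffusion. They prove uniqueness and propagation of chaos if $\lambda$ is convex and increasing, $\lambda'/\lambda+\lambda''/\lambda'$ is bounded at infinity, and $\E\lambda(X(0))<\infty$. They obtain the rate $N^{-1/2}$ at fixed times, in a distance that also controls $\lambda(X)$, if moreover $\E\lambda(X(0))^2<\infty$ and $\lambda$ satisfies a doubling condition, which excludes exponentials. Other drifts are treated under similar hypotheses in \cite{CTV}. Erny \cite{Erny} allows diffusion and more general jumps, but requires exponential moments and local Lipschitz constants of at most linear growth.

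Our aim is to find the exact integrability that is needed. We allow any dimension, Lipschitz drift and diffusion coefficients, and kicks that depend on the positions of both particles. The relevant quantity is the logarithmic derivative of the rate. Suppose that $\lambda$ is locally Lipschitz and that, for some $\gamma,k\ge0$,
\begin{equation}\label{growth}
|\nabla\lambda(x)|\le\gamma(1+|x|)^k(1+\lambda(x))\qquad\text{for a.e. }x.
\end{equation}
We prove that $\E|X(0)|^k<\infty$ implies well-posedness and propagation of chaos at rate $N^{-1/2}$ for the truncated uniform distance. If $\E|X(0)|^{k+1}<\infty$, the same rate holds in $W_1$ (Theorem~\ref{main}). For polynomial and exponential rates one has $k=0$. Uniqueness then holds for every initial law, and the $W_1$ estimate holds for every law with a first moment, whatever the size of $\gamma$. In the other direction, for each $k>0$ we construct a smooth non-decreasing rate satisfying \eqref{growth}, and an initial law with tails $O(s^{-k})$, for which the limit equation has two solutions and the particles stay correlated (Theorem~\ref{counter}).

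The drift and the diffusion may also depend on the empirical measure, at the price of the usual sampling error. If this dependence is only $W_1$-Lipschitz we use $k+2$ moments, and we do not claim that this exponent is optimal. The main jumps are always resets, so the general Lipschitz jump amplitudes and the convex potentials of \cite[Sections~3 and~4]{ADF} are not considered.

We use the synchronous coupling of \cite{Szn91,Gra92,ADF}. The observation that resets limit the total number of jumps comes from \cite{DGLP,FoLo}, and counting the jumps that two coupled processes do not share is familiar from Hawkes processes \cite{DFH}. The new step is a Gronwall argument run on a random clock built from the integrated jump rates. Unlike the rates themselves, these have moments bounded uniformly in the starting point.

Section~\ref{sec:model} describes the particle system, its limit and the coupling. Section~\ref{sec:main} contains the positive results and Section~\ref{sec:sharp} the counterexamples. Auxiliary estimates are proved in Appendix~\ref{app}.

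\section{Particle systems with resets and their limits}\label{sec:model}

Fix $T>0$. On $\R^d$ we use the costs $c_0(x,y)=|x-y|\wedge1$ and $c_1(x,y)=|x-y|$. For $r\in\{0,1\}$, let $\cM^r$ be the set of probability measures with a finite moment of order $r$, and let $\rho_r$ be the transport distance on $\cM^r$ with cost $c_r$. Thus $\rho_0$ metrizes weak convergence and $\rho_1=W_1$. A fixed index $\theta\in\{0,1\}$ specifies the distance in which the coefficients will be Lipschitz. If they do not depend on the measure, take $\theta=0$. For a process $Y$ we write $Y^*(t)=\sup_{s\le t}|Y(s)|$ and $Y^*=Y^*(T)$.

\subsection{The microscopic dynamics}

We work on a filtered probability space satisfying the usual conditions. It carries independent Brownian motions $B^i$ in $\R^{d'}$ and Poisson random measures $\cN^i$ on $[0,\infty)^2\times[0,1]^{\mathbb N}$ with intensity $dt\,du\,\nu(dh)$, where $\nu$ is a symmetric probability measure. All initial conditions are $\cF_0$-measurable. With $\mu^N_t=\frac1N\sum_i\delta_{X_i^N(t)}$, the particle system is
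\begin{equation}\label{system}
\begin{split}
dX^N_i(t)={}&F(X^N_i(t),\mu^N_t)\,dt+\sigma(X^N_i(t),\mu^N_t)\,dB^i_t\\
&+\frac1N\sum_{j\ne i}\int\Theta(X^N_j(t^-),X^N_i(t^-),h_j,h_i)\one_{\{u\le\lambda(X^N_j(t^-))\}}\,\cN^j(dt,du,dh)\\
&+\int\big(U(h_i)-X^N_i(t^-)\big)\one_{\{u\le\lambda(X^N_i(t^-))\}}\,\cN^i(dt,du,dh).
\end{split}
\end{equation}
As in \cite{ADF}, the jumps in the second line are called \emph{collateral} and those in the third line \emph{main}. Let $Z_i(t)$ count the main jumps of particle $i$ up to time $t$, and put $A^N=\frac1N\sum_iZ_i$. The model of \cite[Section~5]{ADF} is the case $F=-x$, $\sigma=0$, $\Theta=V(h_j,h_i)$.

\subsection{The macroscopic process}

In the limit, the collateral jumps give the drift
\[
b(x,\alpha)=\iint\lambda(y)\,\Theta(y,x,h_1,h_2)\,\nu(dh)\,\alpha(dy).
\]
An \emph{input} is a Borel flow $\alpha=(\alpha_t)_{t\le T}$ of probability measures such that
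\[
[\alpha]:=\sup_{t\le T}\langle\alpha_t,(1+|\cdot|)^\theta\rangle+\int_0^T\langle\alpha_t,\lambda\rangle\,dt<\infty .
\]
To an input we associate the equation
\begin{equation}\label{linear}
\begin{split}
dX(t)={}&(F+b)(X(t),\alpha_t)\,dt+\sigma(X(t),\alpha_t)\,dB^1_t\\
&+\int\big(U(h_1)-X(t^-)\big)\one_{\{u\le\lambda(X(t^-))\}}\,\cN^1(dt,du,dh).
\end{split}
\end{equation}
A process $X$ solves the \emph{McKean-Vlasov equation} if $\mu_t=\Law X(t)$ is an input and $X$ solves \eqref{linear} with $\alpha=\mu$. This definition allows $\langle\mu_0,\lambda\rangle=\infty$.

\subsection{Propagation of chaos}

A sequence of exchangeable vectors is \emph{$\alpha$-chaotic for $c_r$} if, for every $n$, the law of the first $n$ components tends to $\alpha^{\otimes n}$ in the transport distance with cost $\sum_{i\le n}c_r(x_i,y_i)$. For vectors of trajectories the cost is $\sum_{i\le n}\sup_tc_r(x_i(t),y_i(t))$. For $r=1$ this is the chaoticity in $W_1$ of \cite{ADF}.

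Let $\mu$ be the flow of laws of a solution of the McKean-Vlasov equation. We compare $X^N_i$ with the solution $\bar X_i$ of \eqref{linear} that has input $\mu$, starts from $\xi_i$, and uses $B^i,\cN^i,h_i$ in place of $B^1,\cN^1,h_1$. The symbols $\bar Z_i$, $\bar A^N$ and $\bar\mu^N$ refer to these processes. If the $\xi_i$ are i.i.d.\ with law $\mu_0$, the $\bar X_i$ are independent copies of the given solution.

Let $\hat\mu^N_t$ be the empirical measure of $N$ independent samples from $\mu_t$, and set
\[
\beta_N^2=\int_0^T\sup_x\E\big[|F(x,\hat\mu^N_t)-F(x,\mu_t)|^2+|\sigma(x,\hat\mu^N_t)-\sigma(x,\mu_t)|^2\big]dt,
\qquad \eps_N=\frac1{\sqrt N}+\beta_N .
\]
In particular, $\beta_N=0$ when the particles interact only through their jumps.

\section{Locally Lipschitz jump rate}\label{sec:main}

\subsection{Particle system}

The following conditions are in force throughout this section.

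\begin{assumpt}\label{A1}
There is a constant $L\ge1$ such that the following hold.
\begin{itemize}
\item[(Li)] For all $x,y\in\R^d$ and $\alpha,\alpha'\in\cM^\theta$, we have $|\sigma(0,\alpha)|\le L$ and
\[
|F(x,\alpha)-F(y,\alpha')|+|\sigma(x,\alpha)-\sigma(y,\alpha')|\le L\big(|x-y|+\rho_\theta(\alpha,\alpha')\big).
\]
\item[(J)] The functions $U$ and $\Theta$ are Borel and bounded by $L$, and $\Theta$ is $L$-Lipschitz in each of its first two arguments. The rate $\lambda:\R^d\to[0,\infty)$ is locally Lipschitz.
\item[(I)] If $\theta=1$, the initial law $\mu_0$ has a finite second moment.
\end{itemize}
\end{assumpt}

The a priori bounds rest on two Lyapunov functions with small gradient. Take a smooth non-decreasing $\chi$ with $\chi=0$ on $[0,L]$, $\chi=1$ on $[4L,\infty)$ and $\chi'\le1/(2L)$. Put
\[
\phi_0(x)=1+\chi(|x|),\qquad\phi_1(x)=1+\frac1{2L}\int_0^{|x|}\chi(s)\,ds,\qquad\phi=\phi_\theta .
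\]
For $r\in\{0,1\}$, the function $\phi_r$ is comparable to $(1+|x|)^r$. It equals $1$ for $|x|\le L$ and is at least $2$ for $|x|\ge6L$. Moreover,
\[
|\nabla\phi_r|\le\frac1{2L},\qquad(1+|x|)|\nabla\phi_r|+(1+|x|)^2|\nabla^2\phi_r|\le C\phi_r .
\]
Let $\Pi_i$ be the Poisson process counting the atoms of $\cN^i$ with $u\le\max_{|x|\le6L}\lambda(x)$. A main jump from $x$ changes $\phi_r(X_i^N)+Z_i$ by $2-\phi_r(x)\le\one_{\{|x|\le6L\}}$. A collateral jump changes it by at most $1/(2N)$. By (Li), $|F(x,\alpha)|\le C(|x|+\langle\alpha,\phi\rangle)$ and $|\sigma(x,\alpha)|\le L(1+|x|)$. It\^o's formula therefore gives
\begin{equation}\label{lyap}
d\big(\phi_r(X^N_i)+Z_i\big)\le C\big(\phi_r(X^N_i)+\langle\mu^N_t,\phi\rangle\big)dt+\tfrac12\,dA^N+d\Pi_i+dM_i ,
\end{equation}
where $M_i$ is an integral against $B^i$ with $d\langle M_i\rangle\le C\phi_r(X^N_i)^2dt$. In the same way, a solution of \eqref{linear}, with jump counter $Z$, satisfies
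\begin{equation}\label{lyap2}
d\big(\phi_r(X)+Z\big)\le C\big(\phi_r(X)+\langle\alpha_t,\phi\rangle\big)dt+\tfrac12\langle\alpha_t,\lambda\rangle\,dt+d\Pi_1+dM,
\end{equation}
with $d\langle M\rangle\le C\phi_r(X)^2dt$. The factor $\frac12$ will let us absorb the collateral jumps, however strong the interaction. The four lemmas of this section are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:system}
System \eqref{system} has a unique strong solution for every initial condition. There is a constant $C$, independent of $N$, such that for every stopping time $\zeta\le T$,
\[
\E\Big[\sup_{\zeta\le t\le T}|X^N_i(t)|^2\,\Big|\,\cF_\zeta\Big]^{1/2}\le C\big(|X^N_i(\zeta)|+\langle\mu^N_\zeta,\phi\rangle\big).
\]
\end{lemma}

\subsection{McKean-Vlasov equation}

In the next lemma, the second bound does not depend on the starting point.

\begin{lemma}\label{lem:linear}
For every input $\alpha$ and every initial condition, \eqref{linear} has a unique strong solution. For $p\ge1$ and every stopping time $\zeta\le T$,
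\[
\E\Big[\sup_{\zeta\le t\le T}|X(t)|^p\,\Big|\,\cF_\zeta\Big]\le C_p(1+|X(\zeta)|)^p,\qquad
\E\Big[\Big(Z(T)+\int_0^T\lambda(X(t))\,dt\Big)^p\,\Big|\,\cF_0\Big]\le C_p .
\]
If $\sigma=0$, then $X^*\le C(1+|X(0)|)$ a.s. The constants depend on $\alpha$ only through an upper bound on $[\alpha]$.
\end{lemma}

\begin{lemma}\label{lem:compact}
Let $\xi^n\to\xi$ a.s., with $\sup_n\E|\xi^n|^{2\theta}<\infty$, and let $0\le s_n\to0$. Suppose that $X^n$ solves \eqref{linear} from $\xi^n$, with an input $\alpha^n$ such that $\alpha^n_t=\delta_0$ for $t<s_n$ and $\alpha^n_t=\Law X^n(t-s_n)$ for $t\ge s_n$. Then a subsequence of $(X^n)$ converges, uniformly on $[0,T]$ in probability, to a strong solution of the McKean-Vlasov equation started from $\xi$.
\end{lemma}

\begin{theorem}[Existence]\label{existence}
Under Assumption~\ref{A1}, the McKean-Vlasov equation has a strong solution with initial law $\mu_0$.
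\end{theorem}

\begin{proof}
Take $\xi^n=\xi$ with law $\mu_0$, and $s_n=1/n$. By Lemma~\ref{lem:linear}, the laws of a solution of \eqref{linear} started from $\xi$ form an input. Hence $X^n$ and $\alpha^n$ can be constructed successively on intervals of length $1/n$. Now apply Lemma~\ref{lem:compact}.
\end{proof}

\begin{remark}\label{rem:beta}
For every solution we have $\beta_N\to0$. Indeed, $\beta_N^2\le L^2\int_0^T\E\rho_\theta(\hat\mu^N_t,\mu_t)^2dt$, and $\sup_t\langle\mu_t,\phi^2\rangle<\infty$ by Lemma~\ref{lem:linear}. The law of large numbers and uniform integrability then apply. Rates for this integral can be found in \cite{FoGu}. If $F$ and $\sigma$ have the form $\int f(x,y)\alpha(dy)$, a variance computation gives $\beta_N\le CN^{-1/2}$.
\end{remark}

Uniqueness needs a further hypothesis, and will follow from propagation of chaos.

\subsection{Propagation of chaos}

A \emph{gauge} for $\lambda$ is a continuous non-decreasing function $G:[0,\infty)\to[1,\infty)$ such that
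\begin{equation}\label{gauge}
|\lambda(y)-\lambda(x)|\le G(|x|)\,(1+\lambda(x))\,|y-x|\qquad\text{whenever }G(|x|)\,|y-x|\le1 .
\end{equation}
Every locally Lipschitz rate has a gauge. Under \eqref{growth} we take $G(s)=(1+2^{k+1}\gamma)(1+s)^k$. This is a gauge because $\log(1+\lambda)$ is $\frac12G(|x|)$-Lipschitz on the unit ball around $x$, and $|e^z-1|\le2|z|$ for $|z|\le1$.

\begin{assumpt}[Condition $(\mathrm M_r)$, for $r\in\{\theta,1\}$]
One of the following holds.
\begin{itemize}
\item[(a)] The rate satisfies \eqref{growth}, and $\int|x|^{k+\theta+r}\mu_0(dx)<\infty$.
\item[(b)] We have $\sigma=0$, and $\lambda$ has a gauge with $\int(1+|x|)^{\theta+r}G(c(1+|x|))\,\mu_0(dx)<\infty$ for all $c>0$.
\end{itemize}
\end{assumpt}

Assume from now on $(\mathrm M_\theta)$, which is implied by $(\mathrm M_1)$. Fix a solution with initial law $\mu_0$ and flow $\mu$. In case (a) put $w(x)=(1+|x|)^k$. In case (b) put $w(x)=G(C(1+|x|))$, with $C$ from the almost sure bound in Lemma~\ref{lem:linear}. Let $q=\phi w\ge1$. In both cases,
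\begin{equation}\label{weight}
\E\big[G(\bar X_i^*)^p\,\big|\,\cF_0\big]\le C_p\,w(\xi_i)^p\quad(p\ge1),\qquad\langle\mu_0,\phi q\rangle<\infty .
\end{equation}

We treat two situations at once. In both, $\xi_1,\dots,\xi_N$ are independent and $\xi_2,\dots,\xi_N$ have law $\mu_0$. The variable $\xi_1$ either has law $\mu_0$ or is a constant $x$ with $q(x)\le\sqrt N$. For the moment $X^N(0)$ is arbitrary. Constants may depend on $T$, the coefficients and $\mu$, but not on $N$, $x$ or $X^N(0)$. Write
\[
X_i=X^N_i,\qquad e_i=X_i-\bar X_i,\qquad q_i=q(\xi_i),\qquad I=\{i:q_i\le\sqrt N\}.
\]

Each pair $(X_i,\bar X_i)$ has a \emph{separation time} $\zeta_i$. If $i\notin I$, set $\zeta_i=0$. If $i\in I$, let $\zeta_i\in[0,T]\cup\{\infty\}$ be the first time at which exactly one of the two processes has a main jump, or $G(|\bar X_i|)\,|e_i|\ge1$. Before separation we measure the error in a weighted quadratic mean:
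\[
H_i(t)=\frac LN+\sup_{s\le t}|e_i(s)|\one_{\{s<\zeta_i\}}\le L+1,\qquad S(t)^2=\frac1N\sum_{i\in I}q_iH_i(t)^2 .
\]
After separation we record only positions and numbers of jumps:
\begin{gather*}
\Psi(t)=\frac1N\sum_{i:\,\zeta_i\le t}\big(\phi(X_i(t))+\phi(\bar X_i(t))\big),\qquad
J(t)=\frac1N\sum_{i:\,\zeta_i\le t}\int_{[\zeta_i,t]}d(Z_i+\bar Z_i),\\
\Delta(t)=(\Psi+J)^*(t).
\end{gather*}

The remaining quantities involve only the independent processes. Let
\[
\Gamma_i(t)=\sup_{s\le t}\phi(\bar X_i(s))\,G(|\bar X_i(s)|),\qquad\Lambda_i(t)=\int_0^t\Gamma_i(s)\big(1+\lambda(\bar X_i(s))\big)ds .
\]
The clock $Q$ and, for a level $\Gamma_0$, the tail $R$ are
\[
Q(t)=t+\bar A^N(t)+\frac1N\sum_{i\in I}\Big(q_i+\frac{\Lambda_i(t)^2}{q_i}\Big),\qquad
R(t)=\frac1N\sum_{i\in I}\frac{(\Gamma_i(t)-\Gamma_0)_+^2}{q_i}.
\]
The sampling error seen by particle $i$ is
\begin{align*}
\cE_i(t)={}&\int_0^t\big(F(\bar X_i,\bar\mu^N_s)-F(\bar X_i,\mu_s)\big)ds+\int_0^t\big(\sigma(\bar X_i,\bar\mu^N_s)-\sigma(\bar X_i,\mu_s)\big)dB^i_s\\
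&+\frac1N\sum_{j\ne i}Y_{ji}(t)-\int_0^tb(\bar X_i,\mu_s)\,ds,
\end{align*}
where $Y_{ji}(t)=\int_0^t\!\int\Theta(\bar X_j(s^-),\bar X_i(s^-),h_j,h_i)\one_{\{u\le\lambda(\bar X_j(s^-))\}}\,\cN^j(ds,du,dh)$.

\begin{lemma}\label{lem:iid}
The following estimates hold.
\begin{itemize}
\item[(i)] On $\{i\in I\}$ we have $\E[(\cE_i^*)^2\,|\,\xi_i]\le C\eps_N^2$.
\item[(ii)] There is a constant $K$ such that $\Prb(Q(T)\ge K)\le C/N$.
\item[(iii)] For every $\eta>0$ there is $\Gamma_0\ge G(L)$ such that $\Prb(R(T)\ge\eta^2)\le C_\eta/N$.
\end{itemize}
\end{lemma}

Given $\eta\in(0,1)$, take $K$ and $\Gamma_0$ from this lemma. Set $\tau=0$ if $\Psi(0)\ge1$, and otherwise
\[
\tau=T\wedge\inf\{t:\ Q(t)\ge K\ \text{ or }\ R(t)\ge\eta^2\ \text{ or }\ S(t)\ge\eta/\Gamma_0^2\}.
\]
We write
\[
\|Y\|=\E\big[Y^2\one_{\{\tau>0\}}\big]^{1/2},\qquad\eps=\eps_N+\E\big[(S(0)\wedge1)^2+(\Psi(0)\wedge1)^2\big]^{1/2}.
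\]

\begin{proposition}\label{stability}
Under Assumption~\ref{A1} and $(\mathrm M_\theta)$, there are $\eta$, $N_0$ and $C$ such that, for $N\ge N_0$,
\[
\|S(\tau)\|+\|\Delta(\tau)\|+\Prb(\tau<T)^{1/2}\le C\eps .
\]
If $\xi_1$ is constant and $X_1(0)=\xi_1$, then also $\|H_1(\tau)\|\le C\eps$.
\end{proposition}

\begin{proof}
Until $\eta$ is chosen in Step~4, constants do not depend on $\eta$ or $\Gamma_0$. We take $N$ so large that $1/N\le\eta^2$ and $L\sqrt K/N\le\eta/\Gamma_0^2$.

The jumps of $Q$ are at most $1/N$. Those of each $H_i$ are at most $L/N$, so those of $S$ are at most $L\sqrt{Q(0)}/N$. The process $R$ is continuous, since $\bar X_i$ jumps only to points where $\phi G\le G(L)\le\Gamma_0$. Hence, on $\{\tau>0\}$,
\begin{equation}\label{stopped}
Q(\tau)\le K+1,\qquad R(\tau)\le\eta^2,\qquad S(\tau)\le2\eta/\Gamma_0^2 .
\end{equation}
Introduce
\[
\Phi(t)=\frac1N\sum_{i\in I}\int_0^tH_i\,d\Lambda_i+\Big(\int_0^tS^2ds\Big)^{1/2},\qquad
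D(t)=\frac1N\sum_{i:\,0<\zeta_i\le t}\phi(\bar X_i(\zeta_i^-)).
\]
In Steps 1--3, $\kappa\le\tau$ is a stopping time. We apply the Gronwall inequality of Lemma~\ref{gronwall} to processes stopped at $\kappa$, on the $\cF_0$-measurable event $\{\tau>0\}$.

\smallskip\noindent\emph{Step 1: before separation.}
Let $W_i$ be the integral of all the terms of $de_i$ except the main jumps of the pair $i$. Before $\zeta_i$, each of these main jumps is common to the two processes and resets $e_i$ to zero. Therefore
\[
H_i(t)\le H_i(0)+2\sup_{s\le t}|W_i(s)|\one_{\{s<\zeta_i\}}.
\]
We estimate $W_i-\cE_i$ before $\zeta_i$. Splitting the pairs into separated and non-separated ones gives $\rho_\theta(\mu^N_s,\bar\mu^N_s)\le S(s)+C\Psi(s)$. The drift of $W_i-\cE_i$ is thus at most $C(H_i+S+\Psi)$. Its Brownian integrand is the sum of
\[
\sigma(X_i,\mu^N_s)-\sigma(\bar X_i,\mu^N_s)\qquad\text{and}\qquad\sigma(\bar X_i,\mu^N_s)-\sigma(\bar X_i,\bar\mu^N_s),
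\]
which are bounded by $LH_i$ and $C(S+\Psi)$ respectively.

A main jump of a pair $j\ne i$ at a time $s<\zeta_j$ is common, and changes $W_i-\cE_i$ by at most $\frac LN(H_i(s^-)+H_j(s^-))$. Main jumps at times $s\ge\zeta_j$ are counted by $J$. The total size of the jumps of $W_i-\cE_i$ up to $t<\zeta_i$ is therefore at most
\[
L\int_0^tH_i(s^-)\,d\bar A^N(s)+\frac LN\sum_{j\in I}\int_0^tH_j(s^-)\,d\bar Z_j(s)+LJ(t).
\]
The compensator of the middle term is at most $L\Phi(t)$. Its martingale part $M$ has quadratic variation at most $C\bar A^N(T)/N$, so $\E(M^*)^2\le C/N$ by Lemma~\ref{lem:linear}.

Apply Lemma~\ref{gronwall} to $H_i$, with the increasing process $C(t+\bar A^N)$ and the first Brownian integral. The second Brownian integral goes into the free term and is bounded by Doob's inequality. We get, on $\{\tau>0\}$,
\begin{equation}\label{Hi}
\E[H_i(\kappa)^2\,|\,\cF_0]\le C\E\big[H_i(0)^2+(\cE_i^*)^2+(M^*)^2+\Delta(\kappa)^2+\Phi(\kappa)^2\,\big|\,\cF_0\big].
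\end{equation}
Multiply by $q_i/N$ and sum over $i\in I$. The variable $Q(0)=\frac1N\sum_Iq_i$ is less than $K$ on $\{\tau>0\}$ and has bounded mean. With Lemma~\ref{lem:iid}(i), this gives
\begin{equation}\label{step1}
\|S(\kappa)\|\le C\big(\eps+\|\Delta(\kappa)\|+\|\Phi(\kappa)\|\big).
\end{equation}

\smallskip\noindent\emph{Step 2: after separation.}
For each $i$ with $\zeta_i\le t$, integrate \eqref{lyap} for $X_i$ and \eqref{lyap2} for $\bar X_i$ over $(\zeta_i,t]$, with $r=\theta$. Sum these inequalities and divide by $N$. If $\zeta_i>0$, then $|e_i(\zeta_i^-)|\le1$, so
\[
\phi(X_i(\zeta_i))+\phi(\bar X_i(\zeta_i))+2\le C\phi(\bar X_i(\zeta_i^-)).
\]
The initial values, together with the main jumps at the times $\zeta_i$, thus contribute at most $\Psi(0)+CD(t)$.

Let $f(s)=\frac1N\#\{i:\zeta_i<s\}$, and note that $f(s)\le1\wedge\Delta(s^-)$. We have
\begin{equation}\label{mean}
dA^N\le d\bar A^N+dJ,\qquad\langle\mu^N_s,\phi\rangle\le\Psi(s)+\frac2N\sum_{j\in I}\Gamma_j(s).
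\end{equation}
Consequently,
\[
\tfrac12f\,dA^N\le\Delta(s^-)\,d\bar A^N+\tfrac12\,dJ,\qquad
f\,\langle\mu^N_s,\phi\rangle\,ds\le\Delta(s)\Big(ds+\frac2N\sum_{j\in I}d\Lambda_j\Big).
\]
Put $\tilde A(t)=t+\int_0^t\langle\mu_s,\lambda\rangle ds+\bar A^N(t)+\frac1N\sum_I\Lambda_j(t)$. Since $\Lambda_j\le q_j+\Lambda_j^2/q_j$, \eqref{stopped} gives $\tilde A(\tau)\le C$. After compensating the $\Pi_i$ and moving $\frac12J$ to the left, we obtain
\[
\Psi(t)+\tfrac12J(t)\le\Psi(0)+CD(t)+C\int_0^t\Delta(s^-)\,d\tilde A(s)+M^{\mathrm c}(t)+M^{\mathrm d}(t).
\]
Here $M^{\mathrm c}$ is a continuous local martingale with $d\langle M^{\mathrm c}\rangle\le C\Psi^2dt$. The martingale $M^{\mathrm d}$ is an average of integrals of bounded predictable processes against the compensated $\Pi_i$, so its supremum has mean square at most $C/N$. Lemma~\ref{gronwall} yields
\begin{equation}\label{step2}
\|\Delta(\kappa)\|\le C\big(\eps+\|D(\kappa)\|\big).
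\end{equation}

\smallskip\noindent\emph{Step 3: the separations.}
Write $D=D'+D''$, where $D'$ collects the separations at which exactly one of the two processes has a main jump. By \eqref{gauge}, the compensator of $D'$ is
\[
\frac1N\sum_{i\in I}\int_0^{t\wedge\zeta_i}\phi(\bar X_i)\,|\lambda(X_i)-\lambda(\bar X_i)|\,ds\le\frac1N\sum_{i\in I}\int_0^tH_i\,d\Lambda_i\le\Phi(t).
\]
Each pair separates at most once, and the $\cN^i$ have no common jump times. The martingale part of $D'$ therefore has quadratic variation at most $N^{-2}\sum_i\sup_t\phi(\bar X_i(t))^2$, whose mean is at most $C/N$.

At a separation counted by $D''(t)$ we have $G(|\bar X_i(\zeta_i)|)\,|e_i(\zeta_i)|\ge1$. This excludes a common main jump. Hence $\bar X_i$ is continuous at $\zeta_i$ and $|e_i(\zeta_i)|\le|e_i(\zeta_i^-)|+L/N$, so that
\begin{equation}\label{far}
G(|\bar X_i(\zeta_i^-)|)\,H_i(t)\ge1 .
\end{equation}
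Distinguishing the cases $\Gamma_i>2\Gamma_0$ and $\Gamma_i\le2\Gamma_0$, we find, with $\Gamma_i$ and $H_i$ evaluated at $t$,
\[
\phi(\bar X_i(\zeta_i^-))\le\min\{\Gamma_iH_i,\Gamma_i^2H_i^2\}\le2(\Gamma_i-\Gamma_0)_+H_i+4\Gamma_0^2H_i^2 .
\]
By the Cauchy-Schwarz inequality and \eqref{stopped}, $D''\le2\sqrt R\,S+4\Gamma_0^2S^2\le10\eta S$ up to time $\tau$, on $\{\tau>0\}$. Thus
\begin{equation}\label{step3}
\|D(\kappa)\|\le C\eps+\|\Phi(\kappa)\|+10\eta\|S(\kappa)\| .
\end{equation}

\smallskip\noindent\emph{Step 4: iteration along the clock.}
By \eqref{step1}, \eqref{step2} and \eqref{step3}, there is $C_1\ge1$, independent of $\eta$, such that
\[
\|S(\kappa)\|+\|\Delta(\kappa)\|\le C_1\big(\eps+\|\Phi(\kappa)\|+\eta\|S(\kappa)\|\big).
\]
Choose $\eta=1/(12C_1)$. Since $\|S(\kappa)\|<\infty$, we get
\begin{equation}\label{closed}
\|S(\kappa)\|+\|\Delta(\kappa)\|\le2C_1\big(\eps+\|\Phi(\kappa)\|\big).
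\end{equation}
For $s\le t$ we have $(\Lambda_i(t)-\Lambda_i(s))^2\le\Lambda_i(t)^2-\Lambda_i(s)^2$. The Cauchy-Schwarz inequality then gives
\[
\Phi(t)-\Phi(s)\le2S(t)\sqrt{Q(t)-Q(s)} .
\]
In particular $\|\Phi(\tau)\|<\infty$. Let $\tau_l=\tau\wedge\inf\{t:Q(t)\ge l\eta^2\}$. Then $\tau_0=0$, $\tau_l=\tau$ for $l\ge K/\eta^2$, and $Q(\tau_{l+1})-Q(\tau_l)\le2\eta^2$. By \eqref{closed},
\[
\|\Phi(\tau_{l+1})\|\le\|\Phi(\tau_l)\|+3\eta\|S(\tau_{l+1})\|\le\|\Phi(\tau_l)\|+\tfrac12\big(\eps+\|\Phi(\tau_{l+1})\|\big).
\]
So $\|\Phi(\tau_{l+1})\|\le2\|\Phi(\tau_l)\|+\eps$, and a bounded number of iterations gives $\|\Phi(\tau)\|\le C\eps$. The bounds on $S$ and $\Delta$ follow from \eqref{closed}. The bound on $H_1$ follows from \eqref{Hi} and Lemma~\ref{lem:iid}(i).

Finally, $\{\tau<T\}$ is contained in the union of the events $\{Q(T)\ge K\}$, $\{R(T)\ge\eta^2\}$, $\{\Psi(0)\ge1\}$, $\{S(0)\ge\eta/\Gamma_0^2\}$ and $\{\tau>0,\ S(\tau)\ge\eta/\Gamma_0^2\}$. Each has probability at most $C\eps^2$, by Lemma~\ref{lem:iid} or by Markov's inequality.
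\end{proof}

\begin{theorem}[Uniqueness and rate of convergence]\label{main}
Let $r\in\{\theta,1\}$, and suppose that Assumption~\ref{A1} and $(\mathrm M_r)$ hold. Then the McKean-Vlasov equation with initial law $\mu_0$ has a strong solution, unique both pathwise and in law. If $X^N_i(0)=\bar X_i(0)=\xi_i$ are i.i.d.\ with law $\mu_0$, there is a constant $C$ such that, for all $N$ and $i\le N$,
\begin{equation}\label{rate}
\E\Big[\sup_{t\le T}c_r\big(X^N_i(t),\bar X_i(t)\big)\Big]\le C\Big(\frac1{\sqrt N}+\beta_N\Big).
\end{equation}
\end{theorem}

\begin{proof}
Fix any solution, and put $\Xi=\sup_tc_r(X_1(t),\bar X_1(t))$. We show that
\begin{equation}\label{quenched}
\E[\Xi\,|\,\xi_1=x]\le C(1+|x|)^rq(x)\,\eps_N\qquad\text{for all }x .
\end{equation}
By $(\mathrm M_r)$ and exchangeability, this implies \eqref{rate}.

Take $\xi_1=x$. Lemmas~\ref{lem:system} and~\ref{lem:linear} give $\E\Xi^2\le C(1+|x|)^{2r}$. This proves \eqref{quenched} if $q(x)>\sqrt N$ or $N<N_0$. Otherwise Proposition~\ref{stability} applies. We have $S(0)^2\le L^2N^{-3/2}$. The variable $\Psi(0)=\frac2N\sum_{i\notin I}\phi(\xi_i)$ has mean at most $2\langle\mu_0,\phi q\rangle/\sqrt N$ and variance at most $4\langle\mu_0,\phi^2\rangle/N$. Hence $\eps\le C\eps_N$, and
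\[
\E[\Xi\one_{\{\tau<T\}}]\le C(1+|x|)^r\eps_N,\qquad\E[\Xi\one_{\{\tau=T<\zeta_1\}}]\le\|H_1(\tau)\|\le C\eps_N .
\]

It remains to consider the event $\{\zeta_1\le\tau\}$, on which $\tau\ge\zeta_1>0$. There, \eqref{mean} and \eqref{stopped} give
\[
\langle\mu^N_{\zeta_1},\phi\rangle\le\Delta(\zeta_1)+2\Gamma_0+2\sqrt{Q(0)R(\tau)}\le\Delta(\zeta_1)+C .
\]
Also $|X_1(\zeta_1)|+|\bar X_1(\zeta_1)|\le C(1+|\bar X_1(\zeta_1^-)|)$. Lemmas~\ref{lem:system} and~\ref{lem:linear}, applied at time $\zeta_1\wedge T$, yield
\[
\E[\Xi\one_{\{\zeta_1\le\tau\}}]\le C\|\Delta(\tau)\|+C\E\big[(1+|\bar X_1(\zeta_1^-)|)^r\one_{\{\zeta_1\le\tau\}}\big].
\]
As in Step~3, we treat one kind of separation through its compensator and the other through \eqref{far}. The last expectation is then at most
\[
\E\Big[\one_{\{\tau>0\}}H_1(\tau)\,(1+\bar X_1^*)^r\,G(\bar X_1^*)\Big(1+\int_0^T\big(1+\lambda(\bar X_1(t))\big)dt\Big)\Big].
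\]
By H\"older's inequality, Lemma~\ref{lem:linear} and \eqref{weight}, this is at most $C(1+|x|)^rw(x)\|H_1(\tau)\|$. This proves \eqref{quenched}.

The particle system does not depend on the solution we fixed, and $\beta_N\to0$ for every solution by Remark~\ref{rem:beta}. By \eqref{rate}, all solutions with initial law $\mu_0$ have the same flow of laws. Uniqueness now follows from Lemma~\ref{lem:linear}, and existence is Theorem~\ref{existence}.
\end{proof}

\begin{corollary}[Chaotic initial conditions]\label{cor}
Suppose that Assumption~\ref{A1} and $(\mathrm M_\theta)$ hold. Let $r\in\{\theta,1\}$ and $\mu_0\in\cM^r$. If $X^N(0)$ is $\mu_0$-chaotic for $c_r$, then the vector of trajectories $X^N$ is $\Law(\bar X_1)$-chaotic for $c_r$.
\end{corollary}

\begin{proof}
The variables $|X^N_1(0)|^r$ are uniformly integrable, and chaoticity gives $\mu^N_0\to\mu_0$ weakly in probability \cite[Proposition~I.2.2]{Szn91}. Hence $\E\rho_r(\mu^N_0,\mu_0)\to0$. Enlarging $\cF_0$, draw an independent i.i.d.\ sample of size $N$ from $\mu_0$, and relabel it by a uniformly chosen optimal matching with $X^N(0)$. The resulting pairs $(X^N_i(0),\xi_i)$ are exchangeable, and $\E c_r(X^N_1(0),\xi_1)\to0$. The $\xi_i$ are i.i.d., because they are exchangeable and have the empirical measure of an i.i.d.\ sample.

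We have $\E S(0)^2\le\E[q_1(L/N+c_0(X^N_1(0),\xi_1))^2]\to0$. Moreover $\Prb(\zeta_1=0)\to0$, so $\E\Psi(0)\to0$ by uniform integrability. Thus $\eps\to0$. On $\{\tau=T\}$ we have $\frac1N\sum_i(e_i^*\wedge1)\le S(\tau)+\Delta(\tau)$. Proposition~\ref{stability} gives $\E[e_1^*\wedge1]\to0$, which settles the case $r=0$.

For $r=1$, Lemmas~\ref{lem:system} and~\ref{lem:linear} give $\E[(e_1^*)^2|\cF_0]\le CY_N^2$, where the variables $Y_N=|X^N_1(0)|+|\xi_1|+\langle\mu^N_0,\phi\rangle$ are uniformly integrable. Therefore $\E[e_1^*\one_{\{e_1^*>z\}}]\le C\E[Y_N\wedge(Y_N^2/z)]$ tends to zero as $z\to\infty$, uniformly in $N$. It follows that $\E e_1^*\to0$.
\end{proof}

\begin{remark}
In the model of \cite[Section~5]{ADF} we have $\theta=0$ and $\beta_N=0$. Case (b) contains the convergence theorems proved there, since it holds for every locally Lipschitz rate when $\mu_0$ has compact support. Case (a) removes the compact support and admits diffusion. For example, for $\lambda(x)=\exp(a|x|^p)$ with $a>0$ and $p\ge1$, a moment of order $p-1$ gives uniqueness and a moment of order $p$ gives the rate $N^{-1/2}$ in $W_1$.

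In the model of \cite{FoLo}, the drift is a multiple of $\int(y-x)\alpha(dy)$, so $\theta=1$ and $\beta_N\le CN^{-1/2}$. The rates considered there for unbounded data satisfy \eqref{growth} with $k=0$. A second moment therefore suffices for \eqref{rate} with $r=1$.
\end{remark}

\section{Sharpness of the results}\label{sec:sharp}

\subsection{Failure of uniqueness and of propagation of chaos}

The moment condition in Theorem~\ref{main} is needed even in the basic excitatory model of \cite{RoTo}.

\begin{theorem}\label{counter}
Let $d=1$, $T=1$, $F=-x$, $\sigma=0$, $\Theta=1$ and $U=0$.
\begin{itemize}
\item[(i)] Let $k>0$. There are a smooth non-decreasing rate of polynomial growth satisfying \eqref{growth}, and a law $\mu_0$ on $[0,\infty)$ with $\mu_0((s,\infty))\le2s^{-k}$, with the following properties. The McKean-Vlasov equation has two strong solutions with initial law $\mu_0$ and different laws. For i.i.d.\ initial conditions with law $\mu_0$, there are $t_1<1$ and a bounded Lipschitz function $g$ such that
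\[
\liminf_{N\to\infty}\Cov\big(g(X^N_1(t_1)),g(X^N_2(t_1))\big)>0 .
\]
In particular, no subsequence of $(X^N)$ is chaotic.
\item[(ii)] For every Borel function $\psi:[0,\infty)\to[0,\infty)$, uniqueness fails for some smooth non-decreasing rate and some $\mu_0$ with $\langle\mu_0,\psi\rangle<\infty$.
\end{itemize}
\end{theorem}

Part (ii) shows that, for arbitrary locally Lipschitz rates, no fixed moment condition can replace compact support. In the construction, each atom of $\mu_0$ lies just below a steep rise of $\lambda$. If one atom fires quickly, it pushes the next lower atom over its rise. If it fires slowly, the drift $-x$ prevents this. Both regimes can come in from infinity.

Take sequences with $p_0=x_0=1$, $0<p_{n+1}\le10^{-5}p_n$ and $x_{n+1}\ge4x_n$. Put
\[
\mu_0=\sum_{n\ge1}p_n\delta_{x_n}+\Big(1-\sum_{n\ge1}p_n\Big)\delta_0,\qquad
\ell_{n+1}=\frac{x_n}{16p_{n+1}},\qquad t_n=\frac2{\ell_{n+1}}=\frac{32p_{n+1}}{x_n}.
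\]
Let $\lambda=0$ on $(-\infty,2]$, $\lambda=\ell_1$ on $[3,x_1+p_2/8]$, and
\[
\lambda=\ell_{n+1}\quad\text{on }[x_n+p_{n+1}/4,\ x_{n+1}+p_{n+2}/8],\qquad n\ge1 .
\]
Fill the gaps with rescaled copies of one smooth monotone step.

We analyse together the particle system started in $\{0,x_1,x_2,\dots\}$ and the McKean-Vlasov equation started from a \emph{finitely supported} law on this set. Let $A(t)$ stand for $A^N(t)$ in the first case and for $\E Z(t)$ in the second. A particle that starts at $0$, or has been reset, lies in $[0,A(t)]$. It cannot jump while $A\le2$. Hence $A\le1$ at all times, and every particle jumps at most once.

Give the label $n$ to particles starting at $x_n$, $n\ge1$. Both models can be realized by giving each particle an independent standard exponential threshold, and letting it jump when its integrated rate reaches the threshold. Let $\pi_n(s)$ be the proportion of particles (in the second case, the probability) with label $n$ and threshold at most $s$. Only finitely many labels occur, and
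\[
A(t)=\sum_n\pi_n\Big(\int_0^t\lambda(y_n(s))\,ds\Big),\qquad y_n(t)=x_ne^{-t}+\int_0^te^{s-t}\,dA(s).
\]
For $t\le t_1$ we have $y_n(t)\ge\frac34x_n$ and
\begin{equation}\label{position}
x_n-x_nt+\tfrac34A(t)\le y_n(t)\le x_n-\tfrac12x_nt+A(t).
\end{equation}

\begin{lemma}\label{regimes}
Let $f(t)=\sum_{n\ge1}p_n(1-e^{-\ell_nt})$.
\begin{itemize}
\item[(a)] If $\sum_n\pi_n(\ell_nt)\le4f(t)$ for all $t$, then $A(t_1)\le p_1/4$.
\item[(b)] Suppose that, for some $m\ge1$, we have $\pi_{m+2}(1)\ge p_{m+1}/2$, and $\pi_n(s)\ge sp_n/2$ for $1\le n\le m$ and $s\in\{\frac1{256},1\}$. Then $A(t_1)\ge p_1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $n\ge1$ we have $\sum_{j=1}^{n+1}p_j\ell_j\le x_n/8$ and $\sum_{j\ge n+2}p_j\le2p_{n+2}$. Hence
\begin{equation}\label{slow}
4f(t)<\tfrac12x_nt+\tfrac18p_{n+1}.
\end{equation}
Suppose that $y_n(t)\ge x_n+p_{n+1}/8$ for some occurring label $n$ and some $t\le t_1$. There is a first such $t$, because the labels are finitely many and the $y_n$ are right-continuous. Before this time, $\lambda(y_j)\le\ell_j$ for every occurring label $j$. So $A(t)\le4f(t)$, and \eqref{position} and \eqref{slow} give $y_n(t)<x_n+p_{n+1}/8$, a contradiction. Thus $A(t_1)\le4f(t_1)\le17p_2\le p_1/4$.

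(b) We prove $A(t_n)\ge p_n/2$ by downward induction from $n=m+1$. Since $y_{m+2}\ge3x_{m+1}$ on $[0,t_1]$, label $m+2$ has rate at least $\ell_{m+2}$. Hence $A(t_{m+1})\ge\pi_{m+2}(1)\ge p_{m+1}/2$.

Let $1\le n\le m$ and assume $A(t_{n+1})\ge p_{n+1}/2$. Put $s=t_n/256=p_{n+1}/(8x_n)$, so that $t_{n+1}\le s/2$. On $[s/2,s]$, \eqref{position} gives
\[
y_n\ge x_n-\tfrac18p_{n+1}+\tfrac38p_{n+1}=x_n+\tfrac14p_{n+1}.
\]
The integrated rate of label $n$ at time $s$ is therefore at least $\ell_{n+1}s/2=1/256$. It follows that $A(s)\ge p_n/512\ge100p_{n+1}$. On $[s,t_n]$, \eqref{position} now gives $y_n\ge x_n-32p_{n+1}+75p_{n+1}$. The integrated rate at time $t_n$ is thus at least $\ell_{n+1}(t_n-s)\ge1$, and $A(t_n)\ge p_n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $g$ be Lipschitz, equal to $1$ on $(-\infty,1]$ and to $0$ on $[3,\infty)$. At time $t_1$, the average of $g$ over the particles (in the second case, its expectation) is $A(t_1)$ plus the initial mass at $0$.

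\emph{Non-uniqueness.} Let $\xi$ have law $\mu_0$, and consider the two sequences of initial conditions
\[
\xi\one_{\{\xi\le x_m\}}\qquad\text{and}\qquad\xi\one_{\{\xi\le x_m\}}+x_{m+2}\one_{\{\xi>x_m\}}.
\]
Both tend to $\xi$ a.s., and Theorem~\ref{existence} provides corresponding solutions. Those of the first sequence satisfy the hypothesis of Lemma~\ref{regimes}(a). Those of the second satisfy that of Lemma~\ref{regimes}(b), because $1-e^{-s}\ge0.6s$ on $[0,1]$. Lemma~\ref{lem:compact}, with zero delays, gives two strong solutions started from $\xi$. Their values of $\E g(X(t_1))$ differ by at least $p_1/4$. Choosing $x_n=4^n$ and $p_n$ small enough proves (ii).

\emph{Choice of parameters for (i).} Take $p=\min(10^{-5},4^{-k})$, $p_n=p^n$ and $x_n=p^{-n/k}$. Then $p_n=x_n^{-k}$, which gives the tail bound. Also $\ell_{n+1}=x_n^{k+1}/(16p)$, so $\lambda$ has polynomial growth. On the gap just above $x_n$,
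\[
\lambda'\le C\ell_{n+1}/p_{n+1}\le C'x_n^k\ell_n\le C'x_n^k\lambda ,
\]
and \eqref{growth} follows.

\emph{The particle system.} The function $\hat f(t)=\sum_n\pi_n(\ell_nt)$ is the empirical distribution function of $N$ independent variables in $(0,\infty]$ with distribution function $f$. The ratio $\hat f/f$ is a reverse martingale with mean one, so $\Prb(\sup_{t>0}\hat f/f>4)\le1/4$. (This is the inequality of Daniels \cite{Dan}.) By Lemma~\ref{regimes}(a),
\begin{equation}\label{pslow}
\Prb\big(A^N(t_1)\le p_1/4\big)\ge3/4 .
\end{equation}

Fix a large integer $n_0$. For large $N$, let $m\ge1$ be the largest index with $Np_m\ge n_0$. Let $\mathcal B$ be the event that exactly $n_0$ particles have label $m+2$ and threshold at most $1$. The number of such particles is binomial, with mean in $[p^2n_0/2,pn_0]$. By the Poisson approximation, $\liminf_N\Prb(\mathcal B)>0$. On $\mathcal B$ we have $\pi_{m+2}(1)=n_0/N>p_{m+1}$.

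Let $n\le m$, $s\in\{\frac1{256},1\}$ and $N\ge12n_0$. Given $\mathcal B$, the variable $N\pi_n(s)$ is binomial with mean at least $0.6(N-n_0)sp_n\ge0.55Nsp_n$. By Chebyshev's inequality, the hypothesis of Lemma~\ref{regimes}(b) fails with conditional probability at most $\sum_{n\le m}C/(Np_n)\le2C/n_0$, where $C$ is an absolute constant. Taking $n_0\ge4C$, we get
\[
\liminf_N\Prb\big(A^N(t_1)\ge p_1/2\big)>0 .
\]
Together with \eqref{pslow}, this bounds the variance of $A^N(t_1)$ away from zero. The same holds for $\langle\mu^N_{t_1},g\rangle$, since the variance of $\mu^N_0(\{0\})$ tends to zero. By exchangeability, the variance of $\langle\mu^N_{t_1},g\rangle$ equals the covariance in the statement up to $O(1/N)$.
\end{proof}

\subsection{Optimality of the rate}

\begin{proposition}
Consider systems with $\theta=0$ and $\beta_N=0$.
\begin{itemize}
\item[(i)] The order $N^{-1/2}$ in \eqref{rate} cannot be improved, by any coupling, even at a fixed time.
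\item[(ii)] For $r=1$, the moment of order $k+1$ in $(\mathrm M_1)$(a) cannot be replaced by a lower one in the estimate \eqref{rate} for the synchronous coupling.
\end{itemize}
\end{proposition}

\begin{proof}
(i) In the model of Theorem~\ref{counter}, take $\lambda=1$ and $\mu_0=\delta_0$. Then $\bar X_1(1)\le z:=1-e^{-1}$. With probability $e^{-1}$, particle $1$ has no main jump. Given this event, $X^N_1(1)=\frac1N\int_0^1e^{s-1}d\Pi(s)$, where $\Pi$ is a Poisson process of rate $N-1$. So $\sqrt N(X^N_1(1)-z)$ has, conditionally, a non-degenerate centred Gaussian limit. The test function $(x-z)_+\wedge1$ gives $\liminf_N\sqrt N\rho_0(\Law X^N_1(1),\mu_1)>0$.

(ii) Take $d=T=1$ and $F=\sigma=U=0$. Let $\Theta$ be a Lipschitz function of its first argument, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[0,\infty)$. Let $\lambda$ be smooth, equal to $1$ on $(-\infty,-2]$, to $0$ on $[0,1]$ and to $2+\sin(x^{k+1})$ on $[2,\infty)$. Then \eqref{growth} holds. Let $\mu_0$ put mass $\frac12$ at $-3$ and mass $\frac12$ on $[2,\infty)$.

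Only the particles starting at $-3$ displace the others, each once, at independent standard exponential times. The total displacement $a_N(t)$ is thus an empirical distribution function, with limit $a(t)=(1-e^{-t})/2$. Given $\xi_1=x\ge2$, the pair $1$ has a first main jump which is not common with probability at least
\[
e^{-3}\int_0^1\E\big|\lambda(x+a_N(t))-\lambda(x+a(t))\big|\,dt .
\]
On that event $e_1^*\ge x$. By the central limit theorem and Fatou's lemma, for all large $x$,
\[
\liminf_N\sqrt N\,\E[e_1^*\,|\,\xi_1=x]\ge c\,x\int_{1/2}^1|\lambda'(x+a(t))|\,dt\ge c'x^{k+1}.
\]
By Fatou's lemma again, $\sqrt N\E e_1^*\to\infty$ whenever $\int|x|^{k+1}\mu_0(dx)=\infty$.
\end{proof}

\appendix
\section{Auxiliary results for Section~\ref{sec:main}}\label{app}

We start with two inequalities of a standard kind.

\begin{lemma}\label{gronwall}
Let $Y\ge0$ and $A$ be adapted, non-decreasing and c\`adl\`ag, with $A(0)=0$ and $A(T)\le c$ for a constant $c$. Let $M$ be a continuous local martingale with $M(0)=0$ and $d\langle M\rangle\le cY^2dt$. Suppose that, for a random variable $\Upsilon\ge0$,
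\[
Y(t)\le\Upsilon+\int_0^tY(s^-)\,dA(s)+M^*(t),\qquad t\le T .
\]
Then $\E[Y(T)^p|\cF_0]\le C\E[\Upsilon^p|\cF_0]$ for $p\ge2$, with $C=C(c,p,T)$.
\end{lemma}

\begin{proof}
By restricting to events of $\cF_0$, it suffices to prove the unconditional bound. The pathwise Gronwall inequality gives $Y(t)\le e^c(\Upsilon+M^*(t))$. Let $T_n$ be the first time at which $|M|=n$, and put $v(t)=\E M^*(t\wedge T_n)^p$. The Burkholder-Davis-Gundy inequality gives $v(t)\le C\E\Upsilon^p+C\int_0^tv(s)\,ds$. Hence $v(T)\le C\E\Upsilon^p$, and we let $n\to\infty$.
\end{proof}

\begin{lemma}\label{empirical}
Let $Y_1,\dots,Y_n$ be i.i.d.\ c\`adl\`ag processes in $\R^d$, starting at $0$, whose total variation on $[0,T]$ has second moment at most $c$. Then $\E\sup_t|\sum_j(Y_j(t)-\E Y_j(t))|^2\le C_d\,c\,n$.
\end{lemma}

\begin{proof}
Taking coordinates and Jordan decompositions, we may assume that the $Y_j$ are real and non-decreasing. By Gaussian symmetrization, it suffices to bound $\E(W^*)^2$, where $W=\sum_jg_jY_j$ and the $g_j$ are independent standard Gaussian variables. Condition on the $Y_j$ and put $v=\sum_jY_j^2$. For $s\le t$, the variance of $W(t)-W(s)$ is at most $v(t)-v(s)$. The Sudakov-Fernique comparison with Brownian motion gives $\E\sup_tW(t)\le\sqrt{v(T)}$. The Gaussian Poincar\'e inequality bounds the variance of $\sup_tW(t)$ by $v(T)$. (See \cite{BLM,LT} for these tools.) By symmetry, $\E(W^*)^2\le4v(T)$ conditionally, and $\E v(T)\le cn$.
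\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Between jumps, \eqref{system} is a Lipschitz equation in $\R^{dN}$, and $\lambda$ is bounded along its trajectories. A solution can therefore be constructed, in only one way, up to the $n$-th jump time $T_n$, for every $n$. Put $m(t)=\langle\mu^N_t,\phi\rangle$. Averaging \eqref{lyap} over $i$, with $r=\theta$, gives up to $T_n\wedge T$
\[
m(t)+\tfrac12A^N(t)\le m(0)+\frac1N\sum_i\Pi_i(T)+C\int_0^tm(s)\,ds+M(t),\qquad d\langle M\rangle\le Cm^2dt .
\]
Since $m\ge1$, Lemma~\ref{gronwall} bounds the conditional second moments of $m^*(T_n\wedge T)$ and $A^N(T_n\wedge T)$ by $Cm(0)^2$, uniformly in $n$. Thus there are finitely many jumps in $[0,T]$, and these bounds hold at time $T$.

Let $W$ be the integral of the first two lines of \eqref{system}. Between main jumps, $X_i^N$ and $W$ have the same increments. Hence
\[
(X_i^N)^*(t)\le|X_i^N(0)|+L+2W^*(t).
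\]
The drift of $W$ is at most $C(|X_i^N|+m)$, its diffusion coefficient is at most $L(1+|X_i^N|)$, and its jumps have total size at most $LA^N(T)$. Lemma~\ref{gronwall}, applied to $1+(X_i^N)^*(t)$, proves the estimate for $\zeta=0$. The same argument on $[\zeta,T]$ gives the general case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
The function $b(\cdot,\alpha_t)$ and its Lipschitz constant are bounded by $L\langle\alpha_t,\lambda\rangle$, which is integrable in $t$. So the solution can again be constructed from jump to jump. Since $\phi_0\le2$, inequality \eqref{lyap2} with $r=0$ gives $Z(t)\le C+\Pi_1(T)+M(t)$, where $\langle M\rangle\le C$. This excludes an accumulation of jumps and bounds all conditional moments of $Z(T)$. The local martingale $Z-\int_0^\cdot\lambda(X)dt$ has quadratic variation $Z$. The Burkholder-Davis-Gundy inequality then bounds the moments of $\int_0^T\lambda(X)dt$.

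As in the previous proof,
\[
X^*(t)\le|X(0)|+C+C\int_0^tX^*(s)\,ds+2\sup_{s\le t}\Big|\int_0^s\sigma(X(v),\alpha_v)\,dB^1_v\Big|,
\]
and likewise on $[\zeta,T]$. Lemma~\ref{gronwall} gives the moment bound. If $\sigma=0$, the ordinary Gronwall inequality gives the almost sure bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Put $m_n(t)=\E\phi(X^n(t))$ and $a_n(t)=\int_0^t\E\lambda(X^n(s))\,ds$. Both are bounded on $[0,T]$ by Lemma~\ref{lem:linear}. Taking expectations in \eqref{lyap2}, with $r=\theta$, gives
\[
m_n(t)+a_n(t)\le C+C\int_0^tm_n(s)\,ds+\tfrac12\big(\lambda(0)T+a_n(t)\big).
\]
Hence $\sup_n[\alpha^n]<\infty$, and the constants of Lemma~\ref{lem:linear} are uniform in $n$. In particular, the variables $(X^n)^*$ are tight, and they are bounded in $L^2$ if $\theta=1$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{ui}
\sup_n\E\int_0^T\lambda(X^n(t))\one_{\{|X^n(t)|>z\}}dt\le C\sup_n\Prb\big((X^n)^*>z\big)^{1/2}\longrightarrow0\qquad(z\to\infty).
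\end{equation}
It follows that the integrals of $\E\lambda(X^n(\cdot))$ and $\langle\alpha^n_\cdot,\lambda\rangle$ over $[s,t]$ tend to zero with $t-s$, uniformly in $n$. They control the probability of a jump in $[s,t]$ and the displacement due to $b$. Since $F(\cdot,\alpha^n_t)$ and $\sigma(\cdot,\alpha^n_t)$ have uniformly linear growth, the flows $t\mapsto\Law X^n(t)$ are equicontinuous for $\rho_0$.

By the Arzel\`a-Ascoli theorem, a subsequence of these flows converges uniformly to a continuous flow $\mu$. Along it, $\rho_\theta(\alpha^n_t,\mu_t)\to0$ boundedly for $t>0$. By Fatou's lemma, $\mu$ is an input. Let $X$ solve \eqref{linear} from $\xi$ with input $\mu$, and set
\[
\Upsilon_n=\int_0^T\big|(F+b)(X,\alpha^n_t)-(F+b)(X,\mu_t)\big|\,dt+\sup_{t\le T}\Big|\int_0^t\big(\sigma(X,\alpha^n_s)-\sigma(X,\mu_s)\big)dB^1_s\Big| .
\]
Then $\Upsilon_n\to0$ in $L^2$. For $F$ and $\sigma$ this follows from (Li). For $b$, multiply $\lambda$ by a continuous cutoff with compact support. Weak convergence and dominated convergence handle the truncated part, and \eqref{ui} handles the remainder.

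Let $\zeta^n$ be the first time at which exactly one of $X^n$ and $X$ jumps, and let $Y_n(t)=\sup_{s\le t}|X^n(s)-X(s)|\one_{\{s<\zeta^n\}}$. Common jumps reset the difference to zero, so
\[
Y_n(t)\le|\xi^n-\xi|+2\Upsilon_n+2L\int_0^tY_n(s)\big(1+\langle\alpha^n_s,\lambda\rangle\big)ds+M_n^*(t),
\]
where $M_n$ is a continuous local martingale with $d\langle M_n\rangle\le4L^2Y_n^2dt$. Lemma~\ref{gronwall}, applied on $\{|\xi^n-\xi|\le1\}$, shows that $Y_n(T)\to0$ in probability. Let $L_z$ be the Lipschitz constant of $\lambda$ on the ball of radius $z+1$. For $\delta\in(0,1)$, compensation of the jump at $\zeta^n$ gives
\[
\Prb(\zeta^n\le T)\le\Prb(X^*>z)+\Prb(Y_n(T)>\delta)+TL_z\delta .
\]
Letting $n\to\infty$, then $\delta\to0$, then $z\to\infty$, we find $\Prb(\zeta^n\le T)\to0$. Thus $X^n\to X$ uniformly in probability, and $\Law X(t)=\mu_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iid}]
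(i) Let $\hat\mu^N_t$ be obtained from $\bar\mu^N_t$ by replacing $\bar X_1$ and $\bar X_i$ with fresh independent copies of the McKean-Vlasov solution. It is the empirical measure of an i.i.d.\ sample from $\mu_t$, and it is independent of $\bar X_i$. On $\{i\in I\}$, Lemma~\ref{lem:linear} gives
\[
\E\big[\rho_\theta(\hat\mu^N_t,\bar\mu^N_t)^2\,\big|\,\xi_i\big]\le\frac C{N^2}\big(1+\E\phi(\xi_1)^2+\phi(\xi_i)^2\big)\le\frac CN .
\]
By the definition of $\beta_N$ and Doob's inequality, the suprema of the first two terms of $\cE_i$ have conditional mean square at most $C\eps_N^2$.

Given $\bar X_i$, the processes $Y_{ji}$ with $j\notin\{1,i\}$ are i.i.d., by the symmetry of $\nu$. Their mean is $\int_0^tb(\bar X_i,\mu_s)ds$, and their total variation is at most $L\bar Z_j(T)$. By Lemmas~\ref{lem:linear} and~\ref{empirical}, their centred sum, divided by $N$, has a supremum of mean square at most $C/N$. What is left of $\cE_i$ is bounded by $L(\bar Z_1(T)+2[\mu])/N$.

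(ii) and (iii). By Lemma~\ref{lem:linear}, \eqref{weight} and H\"older's inequality,
\[
\E\big[(\Gamma_i(T)+\Lambda_i(T))^p\,\big|\,\xi_i\big]\le C_p\,q_i^p .
\]
Each of $Q(T)-T$ and $R(T)$ is therefore an average $\frac1N\sum_iY_i$ of independent non-negative variables with $\E[Y_i^p|\xi_i]\le C_p(1+q_i^p\one_{\{i\in I\}})$. Since $q_i\le\sqrt N$ on $I$ and $\langle\mu_0,q\rangle<\infty$, we have $\sum_i\E Y_i^p\le C_pN^{(p+1)/2}$ for $p\ge1$. The average thus has bounded mean, and its fourth central moment is at most
\[
CN^{-4}\Big[\Big(\sum_i\E Y_i^2\Big)^2+\sum_i\E Y_i^4\Big]\le\frac CN .
\]
For (ii), take $K$ to exceed the uniform bound on $\E Q(T)$ by $1$ and use Markov's inequality. For (iii), the variable $\Gamma_2(T)^2/q_2$ is integrable. We can therefore choose $\Gamma_0\ge G(L)$ with $\E[(\Gamma_2(T)-\Gamma_0)_+^2/q_2]\le\eta^2/4$. Then $\E R(T)\le\eta^2/4+C/\sqrt N\le\eta^2/2$ for large $N$, and Markov's inequality applies again. Small $N$ are covered by enlarging $C_\eta$.
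\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} L.~Andreis, P.~Dai Pra and M.~Fischer, \emph{McKean-Vlasov limit for interacting systems with simultaneous jumps}, Stoch. Anal. Appl. \textbf{36} (2018), 960--995. Section numbers refer to arXiv:1704.01052.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CTV} Q.~Cormier, E.~Tanr\'e and R.~Veltz, \emph{Long time behavior of a mean-field model of interacting neurons}, Stochastic Process. Appl. \textbf{130} (2020), 2553--2595.

\bibitem{Dan} H.~E.~Daniels, \emph{The statistical theory of the strength of bundles of threads. I}, Proc. Roy. Soc. London Ser. A \textbf{183} (1945), 405--435.

\bibitem{DFH} S.~Delattre, N.~Fournier and M.~Hoffmann, \emph{Hawkes processes on large networks}, Ann. Appl. Probab. \textbf{26} (2016), 216--261.

\bibitem{DGLP} A.~De Masi, A.~Galves, E.~L\"ocherbach and E.~Presutti, \emph{Hydrodynamic limit for interacting neurons}, J. Stat. Phys. \textbf{158} (2015), 866--902.

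\bibitem{Erny} X.~Erny, \emph{Well-posedness and propagation of chaos for McKean-Vlasov equations with jumps and locally Lipschitz coefficients}, Stochastic Process. Appl. \textbf{150} (2022), 192--214.

\bibitem{FoGu} N.~Fournier and A.~Guillin, \emph{On the rate of convergence in Wasserstein distance of the empirical measure}, Probab. Theory Related Fields \textbf{162} (2015), 707--738.

\bibitem{FoLo} N.~Fournier and E.~L\"ocherbach, \emph{On a toy model of interacting neurons}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 1844--1876.

\bibitem{Gra92} C.~Graham, \emph{McKean-Vlasov It\^o-Skorohod equations, and nonlinear diffusions with discrete jump sets}, Stochastic Process. Appl. \textbf{40} (1992), 69--82.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Loc} E.~L\"ocherbach, \emph{Fluctuations for mean field limits of interacting systems of spiking neurons}, arXiv:2201.09255.

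\bibitem{RoTo} P.~Robert and J.~Touboul, \emph{On the dynamics of random neuronal networks}, J. Stat. Phys. \textbf{165} (2016), 545--584.

\bibitem{Sch87} M.~Scheutzow, \emph{Uniqueness and non-uniqueness of solutions of Vlasov-McKean equations}, J. Austral. Math. Soc. Ser. A \textbf{43} (1987), 246--256.

\bibitem{Szn91} A.-S.~Sznitman, \emph{Topics in propagation of chaos}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
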